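\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=2.7cm]{geometry}

\title[Forward observables of the unitary Brownian motion]{Forward observables of the Brownian motion on large unitary groups: a phase transition at time four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Un}{\mathbb{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
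\theoremstyle{definition}
\newtheorem{exs}[Th]{Examples}
\newtheorem{rmq}[Th]{Remark}

\begin{document}

\begin{abstract}
A random $n\times n$ unitary matrix is applied $k$ times to a vector, with arbitrary deterministic contractions in between, and the squared norm of the result is recorded. Concentration of measure bounds the variance of such an observable by a multiple of $k^2/n$. For the Haar measure, we prove that it is in fact $O(k\log(2k)/n)$, which is optimal up to the logarithm. For the unitary Brownian motion at time $t$, we prove that the largest possible variance is, up to factors $n^{o(1)}$, equal to $\min(1,k^2/n)$ if $t<4$ and to $\min(1,k/n)$ if $t>4$. As a consequence, a quantum algorithm without access to the inverse needs about $n$ queries to extract one reproducible bit from a Haar matrix, where the known lower bound was $\sqrt n$.
\end{abstract}

\maketitle

\section*{Introduction}

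By a theorem which goes back to Borel \cite{borel} and was put in its general form by D'Aristotile, Diaconis and Newman \cite{ddn}, linear combinations of the entries of a large Haar unitary matrix are approximately Gaussian. Benaych-Georges \cite{bg} proved the corresponding result for the Brownian motion $(U_t)_{t\ge0}$ on the unitary group, and described how the limit changes with the scale of time. A linear combination of the entries is what one sees by applying the matrix once to a vector. In this paper, we study what can be seen by applying it $k$ times, where $k$ may be any power of the dimension $n$.

Between two applications of the matrix, we allow any deterministic contraction, acting on a space which may be much larger than $\C^n$. The inverse of the matrix is not allowed. We call the squared norm of the final vector a \emph{forward observable of degree $k$}. These functions are the acceptance probabilities of quantum algorithms which make $k$ queries to the matrix and none to its inverse.

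Our main result (Theorem \ref{thBM}) gives the size of the largest fluctuations of such observables, evaluated at $U_t$. Before time $4$, the largest variance is of order $k^2/n$. After time $4$, it is of order $k/n$, up to factors $n^{o(1)}$. Nothing of the kind appears in degree one, where the limits found in \cite{bg} depend smoothly on time.

The key step is the case of the Haar measure (Theorem \ref{thHaar}): every forward observable of degree $k$ has variance $O(k\log(2k)/n)$, with an absolute constant. We then transfer this bound to unitarily invariant matrices whose eigenvalues cover the circle with a density bounded above and below (Theorem \ref{thInv}). Three points are not settled. We bound variances and not tails, we do not remove the logarithm, and at $t=4$ we only prove a lower bound, of order $k^{4/3}/n$.

These results are connected with several lines of earlier work.

{\it Concentration of measure:} An observable of degree $k$ is $2k$-Lipschitz for the Hilbert--Schmidt norm. The inequality of Gromov and Milman \cite{gm} (see \cite{mm} for the full unitary group) thus gives Gaussian concentration with variance $O(k^2/n)$. Kretschmer \cite{kretschmer} brought this estimate into the study of random unitary oracles, where it is now a standard tool; see \cite[Lemma 2.2]{hhan} for a recent instance. It says nothing once $k\gg\sqrt n$, and it cannot be improved if the inverse is allowed. To our knowledge, no better general bound was known without the inverse. Theorem \ref{thHaar} is informative up to $k=n/\log n$.

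{\it Algorithms without inverses:} Tang and Wright \cite{tw} proved that the quadratic speedups of amplitude amplification and estimation are lost without the inverse. Further separations were obtained by Wang, Carolan and Childs \cite{wcc} and by Allen {\it et al.} \cite{allen}. In \cite{tw,wcc}, the contributions of successive queries are orthogonal, so that they add up to $\sqrt k$ instead of $k$. We use the same principle. Those papers apply it to tell apart two ensembles built for the purpose, whereas a variance bound has to control the correlation of the observable with every function on the group.

{\it The time $t=4$:} The limit spectral measure of $U_t$ is carried by an arc when $t<4$ and has a positive density on the whole circle when $t>4$. This transition was found by Durhuus and Olesen \cite{do} in two-dimensional Yang--Mills theory, and the measure was described by Biane \cite{b97,b97b}. Collins, Dahlqvist and Kemp \cite{cdk} located the extreme eigenvalues, and Adhikari and Landon \cite{al} proved the rigidity estimates that we shall use. A gap in the spectrum leaves room for the outliers of a perturbation of finite rank \cite{bbcf}, and an outlier of $U_t$ can be measured with precision $1/k$ in $k$ steps. Our theorem shows that no observable can match this once the gap is closed.

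{\it Toeplitz operators:} The polynomials in the entries of $U$ span a Hardy space, on which multiplication by $U$ is an isometry. Toeplitz operators on such spaces were studied by Upmeier \cite{upmeier}. We need the commutator of this isometry with a Toeplitz operator of degree one, which we compute by an integration by parts (Lemma \ref{lemComm}). This controls the correlation of an observable with the linear statistics $\Tr(AU^*)$. We then reveal the columns of $U$ one by one, as in the martingale method of \cite{ms}, but in a random basis. In such a basis, each increment is essentially a linear statistic on a smaller unitary group.

\subsection*{Notation}
The group of $n\times n$ unitary matrices is $\Un_n$, the elementary matrices are $E_{xy}$, and $\tr=n^{-1}\Tr$. For a matrix, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. Scalar products are linear in the second variable, and $\Var Z=\E|Z-\E Z|^2$. A \emph{polynomial} on $\Un_n$ is a polynomial in the entries, not involving their conjugates. The positive constants $c,C$ may change from line to line, and $x\asymp y$ means that $cy\le x\le Cy$.

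\section{Statement of the results}

\subsection{Forward observables}
Let $p\ge1$ and $p'\ge0$ be integers, and set
$$\mathcal H=(\C^n\otimes\C^p)\oplus\C^{p'},\qquad \wh U=(U\otimes I_p)\oplus I_{p'}\quad(U\in\Un_n).$$
Given a vector $\psi_0\in\mathcal H$ of norm at most one and contractions $W_1,\ldots,W_k$ of $\mathcal H$, define
\begin{equation}\label{defpsi}
\psi_j(U)=W_j\wh U\psi_{j-1}(U)\quad(1\le j\le k),\qquad a(U)=\|\psi_k(U)\|^2 .
\end{equation}
We call $a$ a \emph{forward observable of degree $k$}. A function $\lan\xi,\psi_k(U)\ran$ with $\|\xi\|\le1$ is called an \emph{amplitude of degree $k$}. For a random unitary matrix $U$, we set
$$\V_k(U)=\sup\{\Var a(U)\,;\ a\text{ is a forward observable of degree }k\}.$$
No bound is imposed on $p$ and $p'$. Clearly $\V_k\le1/4$. Moreover $\V_k$ is nondecreasing in $k$, since a step can be wasted by first moving the vector into the summand $\C^{p'}$.

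\begin{exs}
a) If $\|A\|_1\le1$, then $\Tr(AU)$ is an amplitude of degree one. More generally, $\Tr(A_1UA_2U\cdots A_kU)$ is an amplitude of degree $k$ if $\|A_1\|_1\le1$ and the other $A_j$ are contractions. Every amplitude of degree $k$ has variance at most $8\V_k(U)$ (Lemma \ref{lemBasic}).

b) Consider a quantum algorithm which makes $k$ adaptive, possibly controlled, queries to $U$. After its measurements are deferred to the end, its acceptance probability takes the form \eqref{defpsi}.
\end{exs}

\subsection{The two regimes of the unitary Brownian motion}
Let $(U_t)_{t\ge0}$ be the Brownian motion on $\Un_n$ issued from $I$, for the metric $n\Tr(X^*Y)$. This is the normalization of \cite{bg}, for which $\E U_t=e^{-t/2}I$. Set
$$\al(t)=\begin{cases}2&\text{if }0<t<4,\\ 4/3&\text{if }t=4,\\ 1&\text{if }t>4.\end{cases}$$

\begin{Th}\label{thBM}
Fix $t>0$ and $\eps>0$. For all large enough $n$ and all $k\ge1$,
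$$\V_k(U_t)\ \ge\ n^{-\eps}\min\Big(1,\frac{k^{\al(t)}}n\Big).$$
If $t\ne4$, then also
$$\V_k(U_t)\ \le\ n^{\eps}\min\Big(1,\frac{k^{\al(t)}}n\Big).$$
\end{Th}

\begin{rmq}
The lower bound is attained by a function of a rank-one multiplicative perturbation of $U_t$, tuned to the point $-1$ of the circle. For $t<4$ this function follows an outlier, and for $t=4$ it follows a resonance in the cusp of the density. We expect the exponent $4/3$ to be exact, but at $t=4$ our only upper bound is $16k^2/n$.
\end{rmq}

\subsection{The uniform measure on the unitary group}

\begin{Th}\label{thHaar}
There are absolute constants $c,C>0$ such that, for $U$ Haar distributed on $\Un_n$ and all $n,k\ge1$,
$$c\,\min\Big(1,\frac kn\Big)\ \le\ \V_k(U)\ \le\ C\,\frac{k\log(2k)}n .$$
\end{Th}

\begin{rmq}
The absence of $U^*$ is essential. Let $e$ be a unit vector, let $P$ be a projection of rank $\lfloor n/2\rfloor$, and write $\|PUe\|=\sin\theta$. With $2j+1$ applications of $U$ and $U^*$, amplitude amplification \cite{bhmt} produces the observable $\sin^2((2j+1)\theta)$. Its variance has order $j^2/n$ for $j\le\sqrt n$.
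\end{rmq}

An observable which computes a nontrivial function of $U$ has a variance bounded away from zero. Theorems \ref{thBM} and \ref{thHaar} therefore imply the following.

\begin{cor}\label{corBit}
Let $\mathcal A\subset\Un_n$ be a Borel set with $1/3\le\Pp(U\in\mathcal A)\le2/3$, and let $a$ be a forward observable of degree $k$. Suppose that, outside an event of probability $1/10$, one has $a(U)\ge2/3$ when $U\in\mathcal A$ and $a(U)\le1/3$ when $U\notin\mathcal A$. If $U$ is Haar distributed, then $k\ge cn/\log(2n)$. If $U=U_t$ with $t>4$ fixed, then $k\ge n^{1-o(1)}$.
\end{cor}

In the Haar case, the observable built at the end of Section \ref{secHaar} shows that $k=Cn$ is enough for $\mathcal A=\{\Re U_{11}>0\}$.

\subsection{Unitarily invariant matrices without spectral gaps}

\begin{Th}\label{thInv}
Let $0<\rho_-\le\rho_+$, and let $n\ge2$ and $q\ge1$ be integers with $\rho_-n\ge2q$. Cut the unit circle into $q$ equal half-open arcs, starting at $1$. Let $\Lambda\in\Un_n$ be a deterministic diagonal matrix having between $\rho_-n/q$ and $\rho_+n/q$ eigenvalues in each arc, and let $V$ be Haar distributed. Then, for all $k\ge1$,
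$$\V_k(V\Lambda V^*)\le C\Big(\frac{k\log(2k)}n+\frac{k^2}{q^2}+\frac{k^2\log^2n}{n^2}\Big),$$
where $C$ depends only on $\rho_-$ and $\rho_+$.
\end{Th}

\section{Proofs}

\subsection{Preliminaries}\label{secPrel}
In \eqref{defpsi}, we denote by $f_j(U)\in\C^n\otimes\C^p$ the first component of $\psi_{j-1}(U)$, that is, the vector to which the $j$-th copy of $U$ is applied. It is a polynomial of degree less than $k$, and $\|f_j(U)\|\le1$.

\begin{lem}\label{lemBasic}
Let $a$ be a forward observable of degree $k$.
\begin{enumerate}
\item[(i)] For all $U,U'\in\Un_n$, $|a(U)-a(U')|\le2k\|U-U'\|$.
\item[(ii)] There is a matrix $\Gamma(U)$ with $\|\Gamma(U)\|_1\le2k$ such that $\frac{\ud}{\ud s}a(Ue^{sX})|_{s=0}=\Re\Tr(X\Gamma(U))$ for all skew-Hermitian $X$.
\item[(iii)] Any amplitude $\varphi$ of degree $k$ satisfies $\Var\varphi(U)\le8\V_k(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing the $k$ copies of $U$ one at a time gives (i). The derivative in (ii) is $2\Re\sum_j\lan\phi_j,(X\otimes I)f_j\ran$ for some vectors $\phi_j$ of norm at most one, and the partial trace of $f_j\phi_j^*$ over $\C^p$ has trace norm at most one.

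For (iii), let $\varphi=\lan\xi,\psi_k\ran$ and $|\omega|=1$. Start from $(\psi_0\oplus1)/\sqrt2$, leave the added coordinate untouched, and end with the contraction $(\psi,z)\mapsto(\omega\lan\xi,\psi\ran+z)/\sqrt2$. This shows that $a_\omega=|1+\omega\varphi|^2/4$ is an observable of degree $k$. Now $\Re\varphi=a_1-a_{-1}$ and $\Im\varphi=a_{-i}-a_i$.
\end{proof}

For $X$ skew-Hermitian, let $R_X$ and $L_X$ be the derivatives along $Ue^{sX}$ and $e^{sX}U$. We extend them to all matrices $X$ by complex linearity. They are derivations, and
$$R_XU=UX,\qquad R_XU^*=-XU^*,\qquad L_XU=XU .$$
At the point $U$, one has $L_X=R_{U^*XU}$. For the Haar measure, the adjoints of $R_X$ and $L_X$ are $R_{X^*}$ and $L_{X^*}$.

Homogeneous polynomials of different degrees are orthogonal in $L^2(\Un_n)$. Let $\mathcal P_m$ be the space of $\C^n$-valued homogeneous polynomials of degree $m$. It is spanned by the functions $U\mapsto(I\otimes x^*U^{\otimes m})y$, with $x\in(\C^n)^{\otimes m}$ and $y\in\C^n\otimes(\C^n)^{\otimes m}$. On such a function, $B\otimes R_X$ acts by applying $B\otimes\sum_{i=1}^mX^{(i)}$ to $y$, where $X^{(i)}$ is $X$ acting on the $i$-th factor. We shall use the following consequence twice.

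\begin{quote}
$(*)$\quad The spectrum on $\mathcal P_m$ of a polynomial in the operators $B\otimes R_X$ is contained in the spectrum of the corresponding operator on $\C^n\otimes(\C^n)^{\otimes m}$.
\end{quote}

\begin{lem}\label{lemProj}
Let $P$ be the projection onto a uniformly random subspace of dimension $d$ of $\C^n$. Then $\|\E P^{\otimes m}\|\le((d+m-1)/n)^m$ for all $m\ge1$.
\end{lem}

\begin{proof}
The operator $\E P^{\otimes m}$ commutes with $\Un_n$ and with the permutations of the factors. By Schur--Weyl duality, it acts on the component indexed by a partition $\mu$ as the ratio of Schur functions $s_\mu(1^d)/s_\mu(1^n)$. This ratio vanishes if $\mu$ has more than $d$ rows. Otherwise it is the product, over the boxes of $\mu$, of $(d+\gamma)/(n+\gamma)$, where $\gamma\le m-1$ is the content of the box. Each factor lies between $0$ and $(d+m-1)/n$.
\end{proof}

We also recall two Poincar\'e inequalities. Gradients are taken for the Hilbert--Schmidt metric. The Laplace eigenvalue of the signature $\lambda\neq0$ of $\Un_d$ is $\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge d$, so that
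\begin{equation}\label{poincHaar}
\Var b(h)\le d^{-1}\,\E\|\nabla b(h)\|_2^2\qquad\text{for $h$ Haar distributed on $\Un_d$.}
\end{equation}
The heat semigroup, being a convolution, does not increase Lipschitz constants. It\^o's formula thus gives
\begin{equation}\label{poincBM}
\Var b(U_t)\le \frac tn\,\sup\|\nabla b\|_2^2 .
\end{equation}

\subsection{The linear part of a forward observable}
In this section $U$ is Haar distributed on $\Un_d$, and all norms and scalar products of functions are those of $L^2$. Let $H^2$ be the closure in $L^2$ of the polynomials, with values in the relevant space. Fix a $d\times d$ matrix $A$ and set
$$s(U)=\Tr(AU^*).$$
For $f\in H^2$, let $Tf$ be the orthogonal projection of $sf$ onto $H^2$. This Toeplitz operator commutes with constant matrices and annihilates constant functions.

Multiplication by $U$ is an isometry of the space $H^2$ of $\C^d$-valued functions. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal W=H^2\ominus UH^2$. For $f,g\in H^2$ we have $\lan Ug,sUf\ran=\lan g,sf\ran$, as in the identity of Brown and Halmos \cite{bh}. Hence the projection of $sUf$ onto $UH^2$ is $U\,Tf$, and
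\begin{equation}\label{decomp}
T(Uf)=U\,Tf+Df,\qquad\text{where }Df=\Pi(sUf)\ \text{ is orthogonal to }UH^2 .
\end{equation}

\begin{lem}\label{lemComm}
Let $Y=\sum_{x,y}E_{xy}\otimes R_{E_{yx}}$. For every $\C^d$-valued polynomial $f$,
\begin{equation}\label{comm}
D(d+Y)f=\Pi(Af).
\end{equation}
If $f$ has degree at most $d/2$, then $\|Df\|\le2d^{-1}\|A\|\,\|f\|$. In all cases, $\|Df\|\le\|A\|_1\|f\|$.
\end{lem}

\begin{proof}
Let $Y'=\sum_{x,y}E_{xy}\otimes L_{E_{yx}}$. Both $Y$ and $Y'$ are symmetric and preserve each $\mathcal P_m$. We have $\sum_{x,y} E_{xy}E_{yx}=dI$, and the tensor $\sum_{x,y} E_{xy}\otimes E_{yx}$ commutes with $U\otimes U$. Since $L_X=R_{U^*XU}$, the Leibniz rule gives, for every smooth function $f$,
\begin{equation}\label{inter}
Y'(Uf)=U(d+Y)f .
\end{equation}
Next, $R_{E_{yx}}s=-(U^*A)_{xy}$, so that
\begin{equation}\label{leib}
Y(sf)=s\,Yf-U^*Af .
\end{equation}
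Finally, if $g$ is a polynomial, then
$$(Y'g)_x=\sum_yL_{E_{yx}}g_y=\sum_zU_{xz}\sum_y\frac{\partial g_y}{\partial U_{yz}},$$
which shows that $Y'g\in UH^2$. For a polynomial $g\in\mathcal W$, it follows that $\|Y'g\|^2=\lan g,Y'(Y'g)\ran=0$. By \eqref{inter} and \eqref{leib}, such a $g$ satisfies
$$0=\lan Y'g,Usf\ran=\lan g,U(d+Y)(sf)\ran=\lan g,\,sU(d+Y)f-Af\ran .$$
The space $\mathcal W$ is the orthogonal sum of its homogeneous parts, so polynomials are dense in it. This proves \eqref{comm}.

On $\C^d\otimes(\C^d)^{\otimes m}$, the operator corresponding to $Y$ is a sum of $m$ transpositions. By $(*)$, $Y$ has norm at most $m$ on $\mathcal P_m$. On polynomials of degree at most $d/2$, the operator $d+Y$ therefore has an inverse of norm at most $2/d$, and the first bound follows from \eqref{comm}. The second one holds because $|s|\le\|A\|_1$.
\end{proof}

\begin{lem}\label{lemLin}
Let $a$ be a forward observable of degree $k$ on $\Un_d$, and let $f_j^>$ be the sum of the homogeneous parts of $f_j$ of degree larger than $d/2$. Then
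$$\big\|\E[a(U)U^*]\big\|_2^2\le\sum_{j=1}^k\Big(\frac8{d^2}\|f_j\|^2+2d\,\|f_j^>\|^2\Big).$$
\end{lem}

\begin{proof}
Take $A$ with $\|A\|_2=1$, so that $\|A\|\le1$ and $\|A\|_1\le\sqrt d$. We apply \eqref{decomp} to each of the $p$ coordinates of $f_j$, and obtain
$$T\psi_j=W_j\big(\wh U\,T\psi_{j-1}+(Df_j\oplus0)\big).$$
The two terms in the bracket are orthogonal. Thus $\|T\psi_j\|^2\le\|T\psi_{j-1}\|^2+\|Df_j\|^2$, while $T\psi_0=0$. Since $\psi_k\in H^2$ and $\|\psi_k\|\le1$,
$$\big|\Tr\big(A\,\E[aU^*]\big)\big|^2=|\lan\psi_k,s\psi_k\ran|^2=|\lan\psi_k,T\psi_k\ran|^2\le\sum_{j=1}^k\|Df_j\|^2 .$$
By Lemma \ref{lemComm}, $\|Df_j\|\le2d^{-1}\|f_j\|+\sqrt d\,\|f_j^>\|$. It remains to take the supremum over $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thHaar}}\label{secHaar}
For the upper bound, we may suppose that $k\le n/22$. Let $a$ be a forward observable of degree $k$, and let $U,Q$ be independent Haar matrices in $\Un_n$. Let $P_d$ be the projection onto the span of the first $d$ columns of $Q$, and let $G_d=Q(\Un_d\oplus I)Q^*$, which we identify with $\Un_d$. Set
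$$a_d(U)=\int_{G_d}a(Uh)\,\ud h,\qquad v_d=\E|a(U)-a_d(U)|^2 .$$
For fixed $Q$, the maps $a\mapsto a_d$ form a decreasing sequence of orthogonal projections. Hence $v_n=\Var a(U)$ and $v_d-v_{d-1}=\E|a_{d-1}(U)-a_d(U)|^2$. We shall use repeatedly that if $h$ is uniform on $G_d$ given $(U,Q)$, then $Uh$ is Haar distributed and independent of $Q$.

{\it Step I: small subgroups.} By Lemma \ref{lemBasic} (ii), the gradient of $h\mapsto a(Uh)$ on $G_d$ has norm at most $\|P_d\Gamma(Uh)P_d\|_2$. For a fixed matrix $\Gamma$, if $\Sigma$ denotes the flip of $\C^n\otimes\C^n$, Lemma \ref{lemProj} gives
$$\E\|P_d\Gamma P_d\|_2^2=\Tr\big[\E(P_d\otimes P_d)\,(\Gamma\otimes\Gamma^*)\,\Sigma\big]\le(2d/n)^2\|\Gamma\|_1^2 .$$
By \eqref{poincHaar}, it follows that
\begin{equation}\label{small}
v_d\le16k^2d/n^2 .
\end{equation}

{\it Step II: an increment only sees the linear part.} Let $d\ge2$, and condition on $U$ and on the group $G_d$. The subgroup $G_{d-1}$ is then a uniformly random conjugate of $\Un_{d-1}$ in $G_d$. Set
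$$b(h)=a(Uh),\qquad M=\int_{G_d}b(h)\,h^*\,\ud h ,$$
where $h$ is viewed as a $d\times d$ matrix in the last factor. Consider the projection of $L^2(G_d)$ onto the functions which are right invariant under $G_{d-1}$. By Schur's lemma, its average over $G_{d-1}$ acts on the matrix coefficients of an irreducible representation $\pi$ as the scalar $\dim\pi^{\Un_{d-1}}/\dim\pi$.

By the branching rule, the numerator equals $1$ for the signatures $(l,0,\ldots,0,-l')$ with $l,l'\ge0$, and $0$ otherwise. When $l+l'=1$, the dimension is $d$. When $l+l'\ge2$, it is at least $d(d+1)/2$. Since $b$ is real, each of its two components with $l+l'=1$ has squared norm $d\|M\|_2^2$. Since $0\le b\le1$, its nonconstant components have total squared norm at most $1/4$. Therefore
\begin{equation}\label{incr}
v_d-v_{d-1}\le2\,\E\|M\|_2^2+\frac1{2d^2}.
\end{equation}

{\it Step III: estimate of the linear part.} As $\wh{Uh}=\wh U\,\wh h$, the function $b$ is a forward observable of degree $k$ on $\Un_d$. The vector to which the $j$-th copy of $h$ is applied is $P_df_j(Uh)$. We apply Lemma \ref{lemLin} to $b$. The first term in that lemma is controlled by
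\begin{equation}\label{weight}
\E\|P_df_j(Uh)\|^2\le d/n .
\end{equation}

For the second term, note that the degree of homogeneity in $h$ is the eigenvalue of the operator $N=R_{P_d}$. Put $r=\lfloor d/2\rfloor+1$. The indicator function of $\{N>d/2\}$ is at most $\binom Nr$. Hence the expectation of $\|(P_df_j(U\,\cdot))^>\|^2_{L^2(G_d)}$ is at most
$$\Big\lan f_j,\ \E\Big[P_d\otimes\binom Nr\Big]f_j\Big\ran_{L^2(\Un_n)} .$$
On $\C^n\otimes(\C^n)^{\otimes m}$, the operator $P_d\otimes\binom Nr$ corresponds to a sum of $\binom mr$ terms, each of which is $P_d^{\otimes(r+1)}$ acting on some $r+1$ of the factors. We have $m\le k$ and $d/2\le r\le d$. By $(*)$ and Lemma \ref{lemProj}, the last display is at most
\begin{equation}\label{tail}
\binom kr\Big(\frac{2d}n\Big)^{r+1}\le\frac{2d}n\Big(\frac{4ek}n\Big)^r\le\frac{2d}n\,2^{-d/2},
\end{equation}
because $k\le n/22$. Lemma \ref{lemLin}, \eqref{weight} and \eqref{tail} yield
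$$\E\|M\|_2^2\le\frac{8k}{nd}+\frac{4k}n\,d^2\,2^{-d/2}.$$

{\it Step IV: conclusion.} Let $d_0=\lfloor n/k\rfloor$, so that $n/(2k)\le d_0\le n/k$. We use \eqref{small} for $v_{d_0}$ and sum \eqref{incr} over $d_0<d\le n$:
$$\Var a(U)\le\frac{16k}n+\frac{16k}n\log\frac n{d_0}+\frac{8k}n\sum_{d\ge1}d^22^{-d/2}+\frac1{2d_0}\le C\,\frac{k\log(2k)}n .$$

It remains to prove the lower bound. By monotonicity, we may take $k$ odd. Let $e$ be the first basis vector and $x=\Re U_{11}$. One step produces the unit vector $\frac12(e+Ue)\oplus\frac12(e-Ue)$, whose first component has squared norm $(1+x)/2$. We build the $k$-th tensor power of this vector in $k$ steps, and project onto the terms in which the first component occurs more than $k/2$ times. The resulting observable is
$$a=\Pp\big(\mathrm{Bin}(k,\tfrac{1+x}2)>k/2\big).$$
The function $a-1/2$ of $x$ is odd and increasing, with derivative at least $c\sqrt k$ for $|x|\le k^{-1/2}$. The variable $\sqrt n\,x$ is symmetric, with variance $1/2$ and bounded fourth moment. Hence $\Var a\ge c\,\E\min(1,kx^2)\ge c\min(1,k/n)$. \hfill$\square$

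\subsection{Proof of Theorem \ref{thInv}}
The idea is that the spectrum of $\Lambda$ contains many subsets which look like the spectrum of a smaller Haar matrix. Let $a$ be a forward observable of degree $k$ and let $g(V)=a(V\Lambda V^*)$. For $B\subset\{1,\ldots,n\}$, let $\Un(B)$ be the unitary group of the coordinates in $B$, and let $g_B$ be the average of $g$ under right translation by $\Un(B)$. Set $m=\lfloor\rho_-n/q\rfloor\ge2$ and $d=mq$, so that $\rho_-n/2\le d\le n$. We say that $B$ is \emph{balanced} if each arc contains exactly $m$ of the eigenvalues indexed by $B$.

{\it Step I: a balanced set.} Let $B$ be balanced, and let $\Lambda_B$ be the corresponding $d\times d$ block of $\Lambda$, with its angles in increasing order in $[0,2\pi)$. The $j$-th angle is within $2\pi/q$ of $2\pi j/d$. Let $\Theta$ be the diagonal matrix of the eigenvalues of a Haar matrix in $\Un_d$, ordered in the same way, and let $\theta_j$ be their angles. By \cite[Lemma 10]{mm}, for all $j$ and all $u>0$,
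$$\Pp\Big(\Big|\theta_j-\frac{2\pi j}d\Big|>\frac{4\pi u}d\Big)\le4\exp\Big(-\min\Big\{\frac{u^2}{\log d+1},u\Big\}\Big).$$
A union bound gives $\E\|\Lambda_B-\Theta\|^2\le C(q^{-2}+n^{-2}\log^2n)$.

For fixed $V$, the function $U'\mapsto a(V(U'\oplus\Lambda_{B^c})V^*)$ is a forward observable of degree $k$ on $\Un_d$. Let $W$ be Haar distributed on $\Un_d$ and independent of $\Theta$. Then $W\Theta W^*$ is Haar distributed, so Theorem \ref{thHaar} applies to it. By Lemma \ref{lemBasic} (i), replacing it by $W\Lambda_BW^*$ changes the observable by at most $2k\|\Lambda_B-\Theta\|$. Integrating over $V$, we get
\begin{equation}\label{block}
\|g-g_B\|_{L^2}^2\le\Delta:=C\Big(\frac{k\log(2k)}n+\frac{k^2}{q^2}+\frac{k^2\log^2n}{n^2}\Big).
\end{equation}

{\it Step II: the balanced sets generate the group.} We use bounded generation, in the manner of \cite{shalom}. As $\lfloor m/2\rfloor\ge\rho_-n/(6q)$, we can split $\{1,\ldots,n\}$ into $\ell=\lceil6\rho_+/\rho_-\rceil$ sets $S_1,\ldots,S_\ell$, possibly empty, each of which has at most $m/2$ eigenvalues in every arc. Each union $S_i\cup S_j$ is then contained in a balanced set.

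Every $w\in\Un_n$ is a product of at most $\ell^2$ elements of the groups $\Un(S_i\cup S_j)$. Indeed, for $j=2,\ldots,\ell$ in turn, left multiplication by an element of $\Un(S_1\cup S_j)$ cancels the block $S_j\times S_1$ of $w$. The resulting unitary matrix belongs to $\Un(S_1)\times\Un(S_1^c)$, and one continues with $S_2$.

By \eqref{block}, right translation by any one of these factors moves $g$ by at most $2\sqrt\Delta$ in $L^2$. Thus $\|g(\cdot\,w)-g\|_{L^2}\le2\ell^2\sqrt\Delta$ for all $w$, and
$$\Var g(V)=\frac12\int_{\Un_n}\|g(\cdot\,w)-g\|_{L^2}^2\,\ud w\le2\ell^4\Delta .$$
This proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thBM}}
In this section, constants may depend on $t$. The law of $U_t$ is invariant under conjugation, so we can write $U_t=V\Lambda V^*$ with $V$ Haar distributed and independent of the diagonal matrix $\Lambda$. Let $\mu_t$ be the limit spectral measure. We use two known results.

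\begin{enumerate}
\item[(B)] (Biane \cite{b97,b97b}.) The measure $\mu_t$ is invariant under complex conjugation and has mean $e^{-t/2}$. For $t>4$, it has a continuous positive density on the whole circle. For $|z|<1$, the function $\chi(z)=\int\frac{1+z\lambda}{1-z\lambda}\,\ud\mu_t(\lambda)$ satisfies
$$\frac{\chi(z)-1}{\chi(z)+1}\,e^{t\chi(z)/2}=z .$$
\item[(AL)] (Adhikari and Landon \cite[Corollary 1.3]{al}.) Fix $t>0$ and $\delta>0$. For $n$ large, with probability at least $1-n^{-2}$, every arc $J$ contains $n\mu_t(J)$ eigenvalues of $U_t$, up to an error of at most $n^\delta$. We call this event $\Omega_\delta$.
\end{enumerate}

The next lemma provides the observables for the lower bound. It expresses a function of the resolvent as the transfer function of a rank-one multiplicative perturbation of $U$, a model studied for instance in \cite{dr}. The way in which we average over the time of entry is borrowed from Belovs and Yolcu \cite{by}.

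\begin{lem}\label{lemClock}
Let $e\in\C^n$ be a unit vector, let $r,\kappa\in(0,1)$, and set
$$F(U)=\lan e,(I-rU)(I+rU)^{-1}e\ran,\qquad\Phi(U)=\frac{F(U)-\kappa}{F(U)+\kappa}.$$
For every random unitary matrix $U$ and every integer $K\ge1$,
$$\sqrt{\Var\Phi(U)}\le3\sqrt{8\V_{2K}(U)}+\frac{r^K}{1-r}.$$
\end{lem}

\begin{proof}
Set $\beta=-(1-\kappa)/(1+\kappa)$, $\gamma=\sqrt{1-\beta^2}$, $Z=-rU$ and $S=I-(1-\beta)ee^*$. The matrix $S$ is a contraction. If $y=\lan e,(I-Z)^{-1}Ze\ran$, then $F=1+2y$, and the resolvent identity gives $\lan e,(I-ZS)^{-1}Ze\ran=y/(1+(1-\beta)y)$. As $1-\beta=2/(1+\kappa)$,
$$\Phi=\frac{-\beta+(1-\beta)y}{1+(1-\beta)y}=-\beta+\frac{\gamma^2y}{1+(1-\beta)y}=\sum_{j\ge0}\Phi_j,$$
where $\Phi_0=-\beta$ and $\Phi_j=\gamma^2\lan e,(ZS)^{j-1}Ze\ran$ for $j\ge1$. In particular, $|\Phi_j|\le r^j$.

Let $u_1,\ldots,u_K$ be an orthonormal basis of $\C^K$. On $\C^n\oplus\C^K$, let $B_j$ be the unitary operator such that
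$$B_ju_j=-\beta u_j+\gamma e,\qquad B_je=\gamma u_j+\beta e,$$
which fixes the vectors orthogonal to $e$ and $u_j$. Its compression to $\C^n$ is $S$. The product
$$\Xi=B_K(Z\oplus I)B_{K-1}\cdots B_2(Z\oplus I)B_1$$
satisfies $\lan u_j,\Xi u_l\ran=\Phi_{j-l}$ for $j\ge l$, and $\lan u_j,\Xi u_l\ran=0$ for $j<l$. With $\xi=K^{-1/2}\sum_ju_j$, we find that the Fej\'er mean
$$\varphi_K:=\sum_{j<K}\Big(1-\frac jK\Big)\Phi_j=\lan\xi,\Xi\xi\ran$$
is an amplitude of degree at most $K$. In $2\varphi_{2K}-\varphi_K$, the coefficient of $\Phi_j$ equals $1$ for $j\le K$ and lies in $[0,1]$ for $j>K$. Hence $|\Phi-(2\varphi_{2K}-\varphi_K)|\le r^K/(1-r)$, and we conclude by Lemma \ref{lemBasic} (iii).
\end{proof}

{\bf Proof of Theorem \ref{thBM}.}
{\it Step I: upper bounds.} By Lemma \ref{lemBasic} (ii) and \eqref{poincBM}, $\V_k(U_t)\le4tk^2/n$ for all $t$. This settles the case $t<4$.

Let $t>4$. Let $\Lambda_0$ be the diagonal matrix of the $n$-quantiles of $\mu_t$, and order the angles of both $\Lambda$ and $\Lambda_0$ increasingly in $(-\pi,\pi]$. By (B), the density of $\mu_t$ is bounded above and below. Therefore $\Lambda_0$ satisfies the hypothesis of Theorem \ref{thInv} with constants $\rho_\pm$ depending only on $t$ and with $q=\lfloor\rho_-n/2\rfloor$. For the same reason, $\|\Lambda-\Lambda_0\|\le Cn^{\delta-1}$ on $\Omega_\delta$. By Lemma \ref{lemBasic} (i) and Theorem \ref{thInv},
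$$\V_k(U_t)\le C\Big(\frac{k\log(2k)}n+\frac{k^2\log^2n}{n^2}+k^2n^{2\delta-2}+n^{-2}\Big).$$
For $k\le n$ and $\delta=\eps/3$, this is at most $n^\eps k/n$ when $n$ is large. For $k>n$ there is nothing to prove.

{\it Step II: the limit measure near $-1$.} Let $r=1-\eta$ and
$$f(\lambda)=\frac{1-r\lambda}{1+r\lambda},\qquad\kappa=\int f\,\ud\mu_t=\chi(-r).$$
The number $\kappa$ is real by symmetry, and positive because $\Re f>0$ on the circle. By (B), $\kappa<1$ and
$$\log\frac1r=\log\frac{1+\kappa}{1-\kappa}-\frac{t\kappa}2=\Big(2-\frac t2\Big)\kappa+\frac23\kappa^3+\frac25\kappa^5+\cdots .$$
As $\eta\to0$, we thus have $\kappa\sim2\eta/(4-t)$ if $t<4$ and $\kappa\sim(3\eta/2)^{1/3}$ if $t=4$, while $\kappa$ has a positive limit if $t>4$. In all cases, with $\al=\al(t)$,
\begin{equation}\label{kappa}
\eta\kappa\asymp\eta^{\al}.
\end{equation}
On the unit circle,
\begin{equation}\label{square}
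|f|^2=\frac{2(1+r^2)}{1-r^2}\,\Re f-1 .
\end{equation}
It follows that, for $\eta$ small enough,
\begin{equation}\label{spread}
\int|f|^2\,\ud\mu_t-\kappa^2\asymp\kappa/\eta .
\end{equation}
Indeed, if $t\ge4$, then $\kappa/\eta\to\infty$. If $t<4$, the left-hand side tends to $t/(4-t)>0$, and $\kappa/\eta$ has a positive limit.

{\it Step III: the main range of $k$.} Fix $\delta\in(0,1/4)$ and suppose that
$$\log^2n\le k\le n^{(1-2\delta)/\al}.$$
Let $K=\lfloor k/2\rfloor$ and $\eta=4K^{-1}\log n$. Then $\eta\to0$ uniformly in $k$, and $r^K/\eta\le n^{-3}$. Since $\eta\ge1/k$, \eqref{kappa} gives
\begin{equation}\label{range}
n\eta\kappa\ge cn^{2\delta}.
\end{equation}
The total variation of $f$ on the circle is at most $2\pi/\eta$. On $\Omega_\delta$, an integration by parts and \eqref{range} therefore give
$$|\tr f(\Lambda)-\kappa|\le Cn^{\delta-1}/\eta\le Cn^{-\delta}\kappa .$$
By \eqref{square} and \eqref{spread}, we then also have $\tr|f(\Lambda)|^2-|\tr f(\Lambda)|^2\asymp\kappa/\eta$.

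We now condition on a value of $\Lambda$ in $\Omega_\delta$, and take $F$ and $\Phi$ as in Lemma \ref{lemClock}. We have $F(U_t)=\sum_ix_if(\lambda_i)$, where the vector $x_i=|(V^*e)_i|^2$ is uniformly distributed on the simplex. Thus $F$ has mean $\tr f(\Lambda)$ and variance
$$\sigma^2=\frac{\tr|f(\Lambda)|^2-|\tr f(\Lambda)|^2}{n+1}\asymp\frac\kappa{n\eta}.$$
By \eqref{range}, $\sigma/\kappa\to0$. As $F$ is a linear function of a log-concave vector, Borell's lemma \cite[Appendix III]{ms} bounds its centered fourth moment by $C\sigma^4$.

Let $(F',\Phi')$ be a conditionally independent copy of $(F,\Phi)$. Let $\mathcal G$ be the event that $F$ and $F'$ are both within $\kappa$ of their mean. On $\mathcal G$, for $n$ large,
$$|\Phi-\Phi'|=\frac{2\kappa\,|F-F'|}{|F+\kappa|\,|F'+\kappa|}\ge\frac{|F-F'|}{8\kappa}.$$
By the Cauchy--Schwarz and Chebyshev inequalities, the complement of $\mathcal G$ contributes at most $C\sigma^3/\kappa=o(\sigma^2)$ to $\E|F-F'|^2=2\sigma^2$. So the conditional variance of $\Phi$ is at least $c\sigma^2/\kappa^2$. As $\Omega_\delta$ has probability at least $1/2$, we obtain
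$$\Var\Phi(U_t)\ge\frac c{n\eta\kappa}\ge\frac c{n\eta^\al}.$$
This is much larger than $n^{-6}$, so Lemma \ref{lemClock} gives
\begin{equation}\label{lower}
\V_k(U_t)\ge\frac{c\,k^\al}{n\log^2n}.
\end{equation}

{\it Step IV: the other values of $k$.} Given $\Lambda$, the amplitude $\lan e,U_te\ran$ has variance $(1-|\tr\Lambda|^2)/(n+1)$, and $\tr\Lambda\to e^{-t/2}$ in probability. Hence $\V_k(U_t)\ge\V_1(U_t)\ge c/n$, which is enough for $k<\log^2n$. For $k>n^{(1-2\delta)/\al}$, monotonicity and \eqref{lower} give $\V_k(U_t)\ge cn^{-2\delta}/\log^2n$. Choosing $\delta<\eps/2$ completes the proof. \hfill$\square$

\end{document}
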